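# A short proof of the relation $K=L(1+L)^{-1}$ for the matrix Whittaker kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski proved that the operator $K$ defined by the matrix Whittaker kernel equals $L(1+L)^{-1}$, where $L$ is an integral operator with an elementary kernel. We give a short proof of this theorem for all the values of the parameters that it covers.

We differentiate the kernel along the rays $(tx,ty)$ and integrate back from infinity. A block of $L$ appears as the boundary term, and the theorem reduces to a single Stieltjes transform, which we compute from a differential equation. Only the differentiation formulas and the leading asymptotics of the Whittaker function are used. The boundedness of $K$ comes out as a consequence.

**Contents**

Introduction
1. The kernels
2. Two integral formulas
3. Main result

References

## Introduction

The matrix Whittaker kernel $K(x,y)$ was found by Borodin [P.IV]. It is the correlation kernel of a point process on $\mathbb R^*=\mathbb R\setminus\{0\}$ that comes from harmonic analysis on the infinite symmetric group, and it depends on two parameters $z,z'$. Olshanski [P.V, Theorem 2.4] showed that for $|z+z'|<1$
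$$
K=\frac{L}{1+L},\tag{0.1}
$$
where the kernel of $L$ is built from powers and exponentials. Our aim is to prove (0.1) by elementary calculus.

Three approaches to (0.1) are in the literature. The proof in [P.V] starts from formulas of [P.IV] that express three blocks of $K$ through the fourth. It then shows that the fourth block is bounded by expanding it at the origin, with a separate argument for $z=z'$.

Borodin and Olshanski [BO, §6] observed that (0.1) fits the resolvent formula for integrable operators of Its, Izergin, Korepin and Slavnov [IIKS]. Besides that formula, this route needs the Stieltjes transforms of all four Whittaker functions that enter $K$, which can be derived from [E, 14.3(53)]. Their direct proof of the lattice analogue [BO, Theorem 3.3] uses four such transforms and an additional bilinear identity.

Finally, Borodin [B1, §8], [B2, §4] obtained $K$ from $L$ through a Riemann–Hilbert problem.

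The proof below needs no block factorization, resolvent formula or Riemann–Hilbert problem. It makes no estimate of the norm of $K$ and takes no integral from tables. The case $z=z'$ requires no special treatment.

In section 1 we recall the definitions and write the four blocks of $K$ as one expression on $\mathbb R^*$.

In section 2 we prove two formulas. The first represents $K$ as an integral over dilations. The device is familiar from the work of Tracy and Widom on the Airy and Bessel kernels [TW1, TW2]. Blower and Chen [BC, Proposition 4.1] applied it to the scalar Whittaker kernel and obtained an integral of a sum of two products. What we add is that, with a suitable weight, one product serves for all four blocks, and the boundary term at infinity is a block of $L$. The second formula is a case of the classical Stieltjes transform [E, 14.3(53)], of which we include a proof.

In section 3 we substitute the second formula into the first and obtain (0.1).

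## 1. The kernels

Throughout, either $z'=\bar z$ and $z\in\mathbb C\setminus\mathbb Z$, or $z,z'\in(m,m+1)$ for some integer $m$. Put
$$
a=\frac{z+z'}2,\qquad \mu=\frac{z-z'}2,\qquad
s=\frac{\sqrt{\sin\pi z\,\sin\pi z'}}{\pi},\qquad c=\Gamma(1+z)\Gamma(1+z').
$$
Then $a$ is real, $s>0$ and $|\Re\mu|<\frac12$. If $|a|<1$, then $|a|+|\Re\mu|=\max(|\Re z|,|\Re z'|)<1$.

We write $\theta=x\frac d{dx}$. This operator commutes with dilations and with the reflection $x\mapsto-x$.

We use the following standard properties of the Whittaker function $W_\kappa=W_{\kappa,\mu}=W_{\kappa,-\mu}$; see [DLMF, §§13.14, 13.15]. For every $\nu>|\Re\mu|$,
$$
W_\kappa(x)\sim x^\kappa e^{-x/2}\quad(x\to+\infty),\qquad
W_\kappa(x)=O(x^{1/2-\nu})\quad(x\to+0),\tag{1.1}
$$
and
$$
\theta W_\kappa=\left(\tfrac x2-\kappa\right)W_\kappa-W_{\kappa+1}
=\left(\kappa-\tfrac x2\right)W_\kappa+\left((\kappa-\tfrac12)^2-\mu^2\right)W_{\kappa-1}.\tag{1.2}
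$$

For $x>0$ let
$$
\varphi=x^{-1/2}W_{a+\frac12},\quad \varphi_-=x^{-1/2}W_{a-\frac12},\quad
\psi=x^{-1/2}W_{-a+\frac12},\quad \psi_-=x^{-1/2}W_{-a-\frac12}.
$$
We identify $L^2(\mathbb R_+)\oplus L^2(\mathbb R_+)$ with $L^2(\mathbb R^*)$ by reflecting the second half-line. The *matrix Whittaker kernel* is given, for $x,y>0$, by
$$
\begin{aligned}
K(x,y)&=\frac1{\Gamma(z)\Gamma(z')}\,\frac{\varphi(x)\varphi_-(y)-\varphi_-(x)\varphi(y)}{x-y},\\
K(-x,-y)&=\frac1{\Gamma(-z)\Gamma(-z')}\,\frac{\psi(x)\psi_-(y)-\psi_-(x)\psi(y)}{x-y},\\
K(x,-y)=-K(-y,x)&=s\,\frac{\varphi(x)\psi(y)+zz'\varphi_-(x)\psi_-(y)}{x+y},
\end{aligned}\tag{1.3}
$$
and by continuity on the diagonal. The kernel $L$ vanishes when its arguments have the same sign, and for $x,y>0$
$$
L(x,-y)=-L(-y,x)=A(x,y):=s\left(\frac xy\right)^{a}\frac{e^{-(x+y)/2}}{x+y}.\tag{1.4}
$$

**Remark 1.1.** These are the kernels of [P.V, Theorem 2.4], with two misprints corrected. The factor $e^{x/2}$ in (2.9) of that paper should be omitted; compare its formulas (5.7) and [BO, (5.6)]. The exponents displayed in its (2.29) and (2.30) should be interchanged; compare its formula (2.15) and [P.VI, Theorem IV].

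Define functions $p,q$ on $\mathbb R^*$ by setting, for $x>0$,
$$
p(x)=\varphi(x),\quad q(x)=\frac{zz'}c\,\varphi_-(x),\qquad
p(-x)=sc\,\psi_-(x),\quad q(-x)=-s\,\psi(x).
$$
They are smooth. By (1.1) and $|\Re\mu|<\frac12$, they belong to $L^2(\mathbb R^*)$.

**Proposition 1.2.** *For all distinct $x,y\in\mathbb R^*$,*
$$
K(x,y)=\operatorname{sgn}(y)\,\frac{p(x)q(y)-q(x)p(y)}{x-y}.\tag{1.5}
$$
*On both half-lines,*
$$
\theta p=\left(a-\tfrac x2\right)p+c\,q,\qquad
\theta q=\left(\tfrac x2-a\right)q-\tfrac{zz'}{c}\,p.\tag{1.6}
$$

*Proof.* We have $zz'/c=1/(\Gamma(z)\Gamma(z'))$, and Euler's reflection formula gives $s^2c=1/(\Gamma(-z)\Gamma(-z'))$. With these values (1.5) becomes (1.3).

Since $a^2-\mu^2=zz'$, formula (1.2) gives
$$
\theta\varphi=\left(a-\tfrac x2\right)\varphi+zz'\varphi_-,\qquad
\theta\varphi_-=\left(\tfrac x2-a\right)\varphi_--\varphi .
$$
This is (1.6) on $\mathbb R_+$. The same relations hold for $\psi,\psi_-$ with $-a$ in place of $a$, and after reflection they give (1.6) on $\mathbb R_-$. $\square$

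## 2. Two integral formulas

On the whole of $\mathbb R^*$ put $w(x)=|x|^ae^{-x/2}$. Note that $w$ grows exponentially at $-\infty$. Formula (1.4) says that
$$
L(x,y)=\frac{w(y)}{w(x)}\,\frac{s}{x-y}\qquad(x<0<y).\tag{2.1}
$$
Set
$$
f=wp,\qquad \tilde f=wq,\qquad g=q/w,\qquad \tilde g=p/w .
$$
Since $\theta w=(a-\frac x2)w$, the system (1.6) gives
$$
\begin{aligned}
\theta f&=(2a-x)f+c\tilde f,&\qquad \theta\tilde f&=-\tfrac{zz'}c\,f,\\
\theta g&=(x-2a)g-\tfrac{zz'}c\,\tilde g,& \theta\tilde g&=c\,g .
\end{aligned}\tag{2.2}
$$
By (1.1), $f$ and $\tilde f$ decay exponentially at $+\infty$, and $g$ and $\tilde g$ decay exponentially at $-\infty$. At the opposite ends,
$$
f(x)\sim\frac{sc}{|x|},\quad \tilde f(x)\to-s\quad(x\to-\infty);\qquad
g(x)=O\!\left(\frac1x\right),\quad \tilde g(x)\to1\quad(x\to+\infty).\tag{2.3}
$$

**Proposition 2.1.** *Let $\chi$ be the indicator function of $\mathbb R_-$. For all distinct $x,y\in\mathbb R^*$,*
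$$
K(x,y)=\chi(x)L(x,y)+\operatorname{sgn}(y)\,\frac{w(y)}{w(x)}\int_1^\infty f(tx)\,g(ty)\,dt.\tag{2.4}
$$

*Proof.* Let $H(t)=f(tx)g(ty)-\tilde f(tx)\tilde g(ty)$. When $tH'(t)$ is computed from (2.2), the terms containing $a$ or $c$ cancel in pairs. This leaves
$$
H'(t)=-(x-y)f(tx)g(ty),
$$
which is $O(t^{-2})$. Hence
$$
H(1)=H(\infty)+(x-y)\int_1^\infty f(tx)g(ty)\,dt.
$$
By the asymptotics above, $H(\infty)=s$ if $x<0<y$, and $H(\infty)=0$ in the other three quadrants. Multiply by $\operatorname{sgn}(y)\,w(y)/\bigl(w(x)(x-y)\bigr)$ and use (1.5) and (2.1). $\square$

**Proposition 2.2.** *Assume $|a|<1$. Then $f$ is integrable on $\mathbb R_+$, and*
$$
f(x)=s\int_0^\infty\frac{f(r)}{r-x}\,dr\qquad(x<0).\tag{2.5}
$$

*Proof.* Eliminating $\tilde f$ from (2.2), we find that on both half-lines
$$
(\theta-z)(\theta-z')f+\theta(xf)=0.\tag{2.6}
$$
By (1.1) and (2.2), the functions $f,\theta f,\theta^2f$ decay exponentially at $+\infty$ and are $O(x^{a-\nu})$ at $+0$, where we may take $a-\nu>-1$. So they are integrable on $\mathbb R_+$, and the integrations by parts below produce no boundary terms. Put $m_n=\int_0^\infty r^nf(r)\,dr$.

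*Step 1: The two sides of (2.5) are proportional.* For $x<0$ write $(Sh)(x)=\int_0^\infty h(r)(r-x)^{-1}dr$, and let $F=Sf$. Integration by parts gives $S\theta h=\theta Sh$ for $h=f,\ \theta f,\ xf$. Moreover $S(xf)=xF+m_0$, and $\theta$ kills constants. Therefore $F$ also solves (2.6) on $\mathbb R_-$.

It follows that $V=f\,\theta F-F\,\theta f$ satisfies $\theta V=(2a-x)V$ there, so $V$ is a constant multiple of $w^2$. As $x\to-\infty$, the functions $f$ and $\theta f$ stay bounded by (2.2) and (2.3), while $F$ and $\theta F=S\theta f$ tend to zero. Since $w^2\to\infty$, we get $V=0$. Thus $F$ is a multiple of $f$. Comparing $|x|F(x)\to m_0$ with (2.3), we obtain
$$
sF=\frac{m_0}{c}\,f\quad\text{on }\mathbb R_-.
$$

*Step 2: $m_0=c$.* Multiply (2.6) by $x^{n-1}$, $n\ge1$, and integrate over $\mathbb R_+$. This gives $(n+z)(n+z')\,m_{n-1}=n\,m_n$, whence for every $n$
$$
\frac{m_0}{c}=\frac{n!\;m_n}{\Gamma(n+1+z)\Gamma(n+1+z')}.\tag{2.7}
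$$
We have $f(r)\sim r^{2a}e^{-r}$ at $+\infty$, and any fixed interval $(0,R)$ contributes only $O(R^n)$ to $m_n$ and to Euler's integral for $\Gamma(n+1+2a)$. Hence $m_n\sim\Gamma(n+1+2a)$ as $n\to\infty$. Since $\Gamma(n+1+\alpha)\sim n!\,n^\alpha$ and $2a=z+z'$, the right-hand side of (2.7) tends to $1$. $\square$

## 3. Main result

**Proposition 3.1.** *Assume $|a|<1$. For all distinct $x,y\in\mathbb R^*$,*
$$
K(x,y)+\int_{\mathbb R^*}L(x,r)K(r,y)\,dr=L(x,y),\tag{3.1}
$$
*and the integral converges absolutely.*

*Proof.* Let $x<0$, so that only $r>0$ contributes. Insert (2.1) and (2.4), and apply (2.5) at the point $tx$:
$$
\begin{aligned}
\int_0^\infty L(x,r)K(r,y)\,dr
&=\operatorname{sgn}(y)\,\frac{w(y)}{w(x)}\int_1^\infty\left(s\int_0^\infty\frac{f(tr)}{x-r}\,dr\right)g(ty)\,dt\\
&=-\operatorname{sgn}(y)\,\frac{w(y)}{w(x)}\int_1^\infty f(tx)g(ty)\,dt\\
&=L(x,y)-K(x,y).
\end{aligned}
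$$
The last equality is (2.4) again. The double integral converges absolutely, because
$$
\int_0^\infty\frac{|f(tr)|}{r-x}\,dr\le\frac{\|f\|_{L^1(\mathbb R_+)}}{t|x|},\qquad g(ty)=O(1/t).
$$

The substitution $(z,z')\mapsto(-z,-z')$ preserves our assumptions and interchanges $(\varphi,\varphi_-)$ with $(\psi,\psi_-)$. By (1.3) and (1.4), it replaces $K(x,y)$ by $\operatorname{sgn}(xy)K(-x,-y)$ and $L(x,y)$ by $\operatorname{sgn}(xy)L(-x,-y)$. So the case already proved, applied to $(-z,-z')$, is (3.1) for $x>0$. $\square$

**Theorem 3.2** (Olshanski). *Assume $|a|<\frac12$. Then the kernels $K$ and $L$ define bounded operators in $L^2(\mathbb R^*)=L^2(\mathbb R_+)\oplus L^2(\mathbb R_+)$, the operator $1+L$ is invertible, and*
$$
K=L(1+L)^{-1}.
$$

*Proof.* We bound $L$ as in the usual proof of Hilbert's inequality. For $h\in L^2(\mathbb R_+)$,
$$
\int_0^\infty A(x,y)\,|h(y)|\,dy\le s\int_0^\infty\frac{t^{-a}}{1+t}\,|h(tx)|\,dt .
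$$
The function $x\mapsto h(tx)$ has norm $t^{-1/2}\|h\|$, so Minkowski's inequality gives
$$
\|A\|\le s\int_0^\infty\frac{t^{-a-1/2}}{1+t}\,dt<\infty .
$$
Thus $L(x,y)$ and $|L(x,y)|$ define bounded operators. Since $L^*=-L$, the operator $1+L$ has a bounded inverse.

Interchanging $x$ and $y$ multiplies both $K(x,y)$ and $L(x,y)$ by $\operatorname{sgn}(xy)$. Hence (3.1) can also be written as
$$
K(x,y)+\int_{\mathbb R^*}K(x,r)L(r,y)\,dr=L(x,y).\tag{3.2}
$$
Fix $x$. By (1.5), $K(x,\cdot)$ is bounded near $x$ and is at most a constant times $|p|+|q|$ elsewhere, so it lies in $L^2(\mathbb R^*)$.

Given $h\in L^2(\mathbb R^*)$, put $u=(1+L)^{-1}h$ and integrate (3.2) against $u(y)$. Fubini's theorem applies because the kernel $|L(r,y)|$ defines a bounded operator. We get
$$
\int_{\mathbb R^*}K(x,y)h(y)\,dy=\int_{\mathbb R^*}L(x,y)u(y)\,dy=\bigl(L(1+L)^{-1}h\bigr)(x).
$$
So the integral operator $K$ is defined on all of $L^2(\mathbb R^*)$ and coincides with the bounded operator $L(1+L)^{-1}$. $\square$

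**Remark 3.3.** The condition $|a|<\frac12$ was needed only to bound $L$. As an identity between kernels, $K+LK=L$ holds in the wider range $|a|<1$.
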